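\documentclass[11pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\coprim}{\mathrm{coprim}}
\newcommand{\Hpar}{H_{\mathrm{par}}}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\mC}{mC}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
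\theoremstyle{definition}
\newtheorem{rema}[equation]{Remark}
\newtheorem{exem}[equation]{Example}

\title[Middle convolution in several variables]{Behaviour of Hodge invariants by middle convolution\\ in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D07, 32G20, 32S40}
\keywords{Middle convolution, mixed Hodge modules, nearby cycles, rigid local system, Katz algorithm}

\begin{document}

\begin{abstract}
We compute the local Hodge data of the middle convolution of a family of Hodge modules on the affine line along an arbitrary divisor, where the singular points may collide or go to infinity in any manner. No irreducibility or genericity is assumed. Martin's theorem on the Hodge data at infinity is the case where the singular points do not move. We also prove that the convolution of two arbitrary families commutes with degeneration up to constant modules, and we express the $K$-theory classes of the Hodge bundles. As a consequence, Katz's algorithm computes the limit Hodge numbers and the Jordan blocks of a rigid local system under any collision of its singular points.
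\end{abstract}

\maketitle

By Katz's algorithm \cite{Kat96}, an irreducible rigid local system on $\A^1\setminus\{x_1,\dots,x_r\}$ is built from the constant one by rank-one twists and middle convolutions $\MC_{\lambda_0}$. If the local monodromies have unitary eigenvalues, each step carries a variation of complex Hodge structure, and one wants to follow its invariants. Dettweiler and Sabbah \cite{DS13} did so for scalar monodromy at infinity. Martin \cite{Mar} removed this hypothesis; his main theorem gives the local Hodge data of $\MC_{\lambda_0}(M)$ at infinity. Dettweiler and Reiter \cite{DR} treated the convolution of two irreducible variations. In these works the $x_i$ are fixed, and the only degeneration is that the variable $t$ tends to one of them or to infinity.

The middle convolution is, however, a variation in all of $x_1,\dots,x_r,t$. This is Haraoka's middle convolution in several variables \cite{Har12}, which produces for instance Appell's system $F_1$ and Lauricella's system $F_D$. There are then many more degenerations, since any of the points may collide or go to infinity, at different speeds. Oshima \cite{Osh18,Osh25} computed the eigenvalues of the residues in this situation, and Belkale, Fakhruddin and Mukhopadhyay \cite{BFM} used such degenerations to study the Hodge numbers of Knizhnik--Zamolodchikov systems. We extend Martin's theorem to all these degenerations.

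Let $S$ be a smooth variety, let $s$ be a function on $S$ whose divisor $S_0$ is smooth and irreducible, and let $S^*=S\setminus S_0$. Let $M$ be a family of Hodge modules on $\A^1$ parametrized by $S^*$, whose singular points $x_1,\dots,x_r$ are functions on $S^*$ (see \S\ref{s1} for the notation and conventions). For a function $a$ on $S^*$ and $k\in\Z$, the \emph{limit of $M$ around $a$ at the scale $s^k$} is $M_{a,k}=\bigoplus_\lambda M^\lambda_{a,k}$, where
\[
M^\lambda_{a,k}=\psi_{s,\lambda}\bigl(M(a+s^ky)\bigr).
\]
It is a family over $S_0$ of mixed Hodge modules on the $y$-line.

We write $\ee(\gamma)=\exp(-2i\pi\gamma)$ and fix $\lambda_0=\ee(\gamma_0)$ with $\gamma_0\in(0,1)$. For a pure Hodge module $P$ of weight $m$ on $\A^1$, let $P^\flat$ be the sum of those irreducible summands of $P$ which are not smooth on $\Gm$. In terms of the one-variable invariants of \cite{DS13,Mar}, we set
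\[
\theta^p_c(P;\alpha,\beta)=\sum_{\gamma\in[\alpha,\beta)}\nu^p_{c,\ee(\gamma),\coprim}(P)-\sum_{\gamma\in(\alpha,\beta]}\nu^{p-1}_{c,\ee(\gamma),\prim}(P)
\]
and
\[
\eta^{p,q}(P)=\begin{cases}
\nu^{p-1}_{\infty,\lambda_0,\ell}(P^\flat)&\text{if }p+q=m+1+\ell,\ \ell\geq0,\\[1mm]
h^p\Hpar(P^\flat)+\theta^p_\infty(P^\flat;0,\gamma_0)-\theta^p_0(P^\flat;-\gamma_0,0)&\text{if }p+q=m,\\[1mm]
\nu^{p+\ell}_{0,\bar\lambda_0,\ell}(P^\flat)&\text{if }p+q=m-1-\ell,\ \ell\geq0.
\end{cases}
\]
Finally, $\cL_{\lambda_0}$ is the Kummer variation on $\Gm$, and $\omega$ is the cohomology of $\A^1$ relative to $0$.

\begin{theo}\label{theo1}
Let $M$ be a pure family of weight $w$ over $S^*$, and let $t$ be a function on $S^*$ different from the $x_i$. Let $V$ be the variation of weight $w$ on $S^*$ obtained by restricting $\MC_{\lambda_0}(M)$ to $x=t$, and let $Q$ be the cokernel of $\N:\Psi_{\infty,\lambda_0}M\to\Psi_{\infty,\lambda_0}M(-1)$. Let $k$ run through the set $\{\ord(t-x_i)\mid 1\leq i\leq r\}$.
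\begin{enumerate}
\item For every $\lambda$ there is an exact sequence of variations of mixed Hodge structure on $S_0$
\[
0\to\psi_{s,\lambda}V\to\Omega_\lambda\to\psi_{s,\lambda}Q\to0,
\]
and $\Omega_\lambda$ has a filtration with graded pieces $\omega\bigl(M_{t,k}^{\lambda\lambda_0^{-k}}\otimes\cL_{\lambda_0}\bigr)$.
\item The Hodge numbers $\nu^{p,q}_\lambda(V)=h^{p,q}(\psi_{s,\lambda}V)$ are
\[
\nu^{p,q}_\lambda(V)=\sum_k\sum_{m\in\Z}\eta^{p,q}\bigl(\gr^W_mM_{t,k}^{\lambda\lambda_0^{-k}}\bigr)-\nu^{p,q}_\lambda(Q).
\]
They give the local Hodge data of $V$ along $S_0$ by $\nu^p_{\lambda,\ell}(V)=\nu^{p,q}_\lambda(V)-\nu^{p+1,q+1}_\lambda(V)$, where $p+q=w+\ell$.
\end{enumerate}
\end{theo}

If $M$ is a family over $U$, we may take for $S_0$ any prime divisor on any smooth birational model of $U\times\A^1$, and for $t$ the second coordinate. The theorem therefore describes $\MC_{\lambda_0}(M)$ along every divisor of every compactification. The divisor $t=\infty$ gives back \cite[Theorem~1]{Mar} (Remark~\ref{martin}). For all but finitely many $\lambda_0$, we have $Q=0$ and at most one $k$ contributes to each $\lambda$, so that (1) identifies the limit mixed Hodge structure itself. In the resonant cases a new phenomenon appears: the numbers $h^p$, $\nu^p$, $\delta^p$ of the limits of $M$ do not determine the Jordan blocks of $V$, and the passage from $P$ to $P^\flat$ cannot be avoided (Example~\ref{example}).

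To iterate the construction, one needs the limits of the convolution as modules on the $y$-line. We obtain them for an arbitrary kernel.

\begin{theo}\label{theo2}
Let $M$ and $M'$ be families of mixed Hodge modules over $S^*$, with singular points $x_i$ and $x'_j$, and let $t$ be any function on $S^*$. For $k\in\Z$, let $A_k$ be a set of representatives of the classes modulo $s^k$ of the functions $x_i$ and $t-x'_j$.
\begin{enumerate}
\item There is a morphism with constant cone
\[
\bigoplus_{a\in A_k}\ \bigoplus_{\mu\mu'=\lambda}M^\mu_{a,k}*_!M'^{\,\mu'}_{t-a,k}\longrightarrow(M*_!M')^\lambda_{t,k}.
\]
\item For every $m$ there is a constant family $C$ such that
\[
\gr^W_{m+1}\MC_{\lambda_0}(M)^\lambda_{t,k}\simeq\MC_{\lambda_0}\bigl(\gr^W_mM^{\lambda\lambda_0^{-k}}_{t,k}\bigr)\oplus C.
\]
\item In the Grothendieck group of variations on $S_0$, graded by the eigenvalue $\lambda$,
\[
\bigl[\psi_s\bigl((M*_*M')|_{x=t}\bigr)\bigr]=\bigl[\psi_s(\pi_*M\otimes\pi_*M')\bigr]-\sum_{k\in\Z}\sum_{a\in A_k}\bigl[\omega(M_{a,k}*_!M'_{t-a,k})\bigr].
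\]
\end{enumerate}
\end{theo}

For families that do not depend on $s$, the cases $k=1$ and $k=-1$ of (1) are forms of the Thom--Sebastiani formula and of its analogue at infinity, whose numerical versions are in \cite{DR}.

The Hodge numbers and the degrees of \cite[Theorems 2 and 3]{Mar} become, in several variables, the classes of the Hodge bundles in $K$-theory. These are encoded by the Hodge--Chern class $\mC$, see \eqref{mC}.

\begin{theo}\label{theo3}
Let $\iota:U\hookrightarrow B$ be the complement of a simple normal crossing divisor in a smooth variety. Let $M$ be a pure family over $U$ and $t$ a function on $U$ whose graph avoids the singular points. Define $V$ and $Q$ as in Theorem~\ref{theo1}, let $V'$ be the variation obtained by restricting $M$ to $x=t$, and let $\mathscr M$ be the direct image of $M(t+y)$ by $U\times\Gm\hookrightarrow B\times\Gm$. Then
\begin{multline*}
\mC(\iota_*V)=\mC(\iota_*\pi_*M)+u\mC(\iota_*V')-\mC(\iota_*Q)\\
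+(1-u)\biggl(\sum_{\gamma\in[0,\gamma_0)}\mC(\Psi_{\infty,\ee(\gamma)}\mathscr M)-\sum_{\gamma\in[-\gamma_0,0)}\mC(\Psi_{0,\ee(\gamma)}\mathscr M)\biggr).
\end{multline*}
\end{theo}

In \S\ref{s4} we attach to a degenerating family a finite set of numbers $\cI(M)$, by recording the invariants of each irreducible summand of its limits separately.

\begin{coro}\label{coro}
Let $M$ be a pure family over $S^*$ whose fibres are irreducible and not punctual. The data $\cI$ of any twist of $M$ and of $\MC_{\lambda_0}(M)$ are obtained from $\cI(M)$ by explicit rules. In particular, for an irreducible rigid local system with unitary local eigenvalues, regarded as a variation in $(x_1,\dots,x_r,t)$, Katz's algorithm computes the numbers $\nu^p_{\lambda,\ell}$ along every divisor of every compactification.
\end{coro}

This recursion keeps the variable of convolution fixed. Theorems \ref{theo1} to \ref{theo3} apply to each step of a sequence of convolutions in different variables, but we do not claim that a finite set of numbers is closed under all of them.

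\section{Hodge numerical data and families of Hodge modules}\label{s1}

\subsection{Hodge invariants}

We use Saito's algebraic mixed Hodge modules \cite{Sai88,Sai90}, with complex coefficients and real exponents as in \cite{DS13,SS}. We write $D(X)$ for their bounded derived category. Direct and inverse images are derived, and $\pi$ denotes the projection to the base. A morphism of $D(X)$ is an isomorphism as soon as it is one on the underlying constructible complexes. Pure modules are polarizable, hence semisimple.

A \emph{variation} is an admissible variation of mixed Hodge structure, whose local system is placed in degree $0$. The nearby cycle functor $\psi_f=\bigoplus_{|\lambda|=1}\psi_{f,\lambda}$ is not shifted, so that $\psi_f[-1]$ preserves mixed Hodge modules. It commutes with proper direct images. On the nearby cycles of a pure object, $W$ is the monodromy filtration of $\N$ centered at the weight.

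The Kummer variation $\cL_{\ee(\gamma)}=(\mathscr O_{\Gm},d+\gamma\,dy/y)$ has type $(0,0)$. Its monodromy is $\ee(\gamma)$ at $0$ and $\ee(-\gamma)$ at $\infty$. For $\lambda\neq1$, the Kummer module $\cK_\lambda$ is the extension of $\cL_\lambda[1]$ to $\A^1$; it has weight $1$. We let $\cK_1$ be the module of type $(0,0)$ and dimension one supported at $0$.

\medskip\noindent\textbf{Local data.}
For an object $P$ on the $y$-line, or on its product with a base, we set
\[
\Psi_{c,\lambda}P=\psi_{y-c,\lambda}P[-1],\qquad\Psi_{\infty,\lambda}P=\psi_{1/y,\lambda}P[-1].
\]
Let $P$ be a pure Hodge module of weight $m$ on $\A^1$. Generically it is a shifted variation of weight $m-1$, with Hodge numbers $h^p(P)$, and $\Psi_{c,\lambda}P$ is the $\lambda$-part of its limit at $c$. As in \cite[\S2.2]{DS13}, $\nu^p_{c,\lambda,\ell}(P)$ is the dimension of $\gr^p_F$ of the primitive part of $\gr^W_{m-1+\ell}\Psi_{c,\lambda}P$. It counts the Jordan blocks which occupy the Hodge degrees $p-\ell,\dots,p$. We put
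\[
\nu^p_{c,\lambda}=h^p\Psi_{c,\lambda}P,\qquad\nu^p_{c,\lambda,\prim}=\sum_{\ell}\nu^p_{c,\lambda,\ell},\qquad\nu^p_{c,\lambda,\coprim}=\sum_\ell\nu^{p+\ell}_{c,\lambda,\ell}.
\]
One checks on each block that
\begin{equation}\label{primcoprim}
\nu^p_{c,\lambda}-\nu^{p-1}_{c,\lambda}=\nu^p_{c,\lambda,\coprim}-\nu^{p-1}_{c,\lambda,\prim}.
\end{equation}
The cokernel of $\N$ is always taken in $\Psi_{c,\lambda}P(-1)$.

\medskip\noindent\textbf{Global data.}
We denote by $\delta^p(P)$ the degree of $\gr_F^p$ of the Deligne extension with residues in $[0,1)$. The parabolic cohomology $\Hpar(P)=H^0(\PP^1,P^{\min})$ is the middle cohomology of the minimal extension of $P$; it is written $H^1(\PP^1,\DR\mathscr P^{\min})$ in \cite{Mar}. It is pure of weight $m$. If $P$ is irreducible, non-constant and not punctual, its Hodge numbers are given in terms of $h^p$, $\nu^p_{c,\lambda,\ell}$, $\delta^p$ by \cite[Prop.~2.3.3]{DS13}.

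\medskip\noindent\textbf{Hodge--Chern classes.}
For $B$ smooth and $G\in D(B)$, let $\mC(G)=\sum_p[\gr^p_F\DR G]\,u^p\in K_0(B)[u^{\pm1}]$. This class is additive and commutes with proper direct images (see \cite{Sch09a}). If $E$ is a variation on the complement of a simple normal crossing divisor $\Sigma$, with Deligne extension $E^0$, then \cite[\S3.11]{Sai90}
\begin{equation}\label{mC}
\mC(\iota_*E)=\Bigl(\sum_p[\gr^p_FE^0]\,u^p\Bigr)\Bigl(\sum_i[\Omega^i_B(\log\Sigma)](-u)^i\Bigr).
\end{equation}
The second factor has constant term $1$. Hence $\mC(\iota_*E)$ determines every class $[\gr^p_FE^0]$, and so all Chern classes of the Hodge bundles.

\subsection{Families and their limits}\label{families}

Let $U$ be smooth and irreducible. A \emph{family} over $U$ is an object $M$ of $D(U\times\A^1)$ such that $M[\dim U]$ is a mixed Hodge module, and whose cohomology sheaves are locally constant on finitely many disjoint graphs $x=x_i$ and on their complement. We call the functions $x_i$ its singular points. Up to a shift, every mixed Hodge module on $U\times\A^1$ becomes a family after a generically finite base change (see Remark~\ref{nonsplit}).

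A family is topologically locally trivial over $U$, and its fibres are mixed Hodge modules on $\A^1$. Its weights and numerical invariants are by definition those of a general fibre. If the graph of $t$ avoids the singular points, the restriction of $M$ to $x=t$ gives the variation $M|_{x=t}[-1]$. An object of $D(U\times\A^1)$ is \emph{constant} if it is an inverse image from $U$. This can be checked on the underlying complex, by means of the morphism $\pi^*\pi_*\to\mathrm{id}$.

\medskip\noindent\textbf{Convolution.}
We write $M\boxtimes M'=M(x)\otimes M'(x')$ on $U\times\A^2$. Its two direct images by the sum map are $M*_!M'$ and $M*_*M'$. They are smooth away from the graphs of the $x_i+x'_j$. The family $\MC_{\lambda_0}(M)$ is the image of $M*_!\cK_{\lambda_0}\to M*_*\cK_{\lambda_0}$. We use the following facts, which are checked on fibres (\cite[Chap.~2]{Kat96}, \cite[\S1]{DS13}). The cone of $M*_!M'\to M*_*M'$ is constant. Both convolutions with $\cK_{\lambda_0}$ are exact. The functor $\MC_{\lambda_0}$ kills constant modules and permutes the non-constant irreducible ones, with inverse $\MC_{\bar\lambda_0}$ up to a Tate twist. Since $*_!$ does not increase weights and $*_*$ does not decrease them, $\MC_{\lambda_0}$ sends pure families of weight $m$ to pure families of weight $m+1$.

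\medskip\noindent\textbf{Conventions on $S$.}
Statements about $(S,s)$ are meant after replacing $S$ with a Zariski open subset that meets $S_0$. Thus each non-zero function $a$ that we consider is a unit times $s^{\ord(a)}$, and each limit $M_{a,k}$ that we consider is a family over $S_0$. Its singular points are the restrictions to $S_0$ of the $(x_i-a)/s^k$ with $\ord(x_i-a)\geq k$. If there are none, it is constant. We say that $a$ and $a'$ are congruent modulo $s^k$ if $\ord(a-a')\geq k$. In that case $M_{a',k}$ is a translate of $M_{a,k}$, because the translation by $(a'-a)/s^k$ extends over $S_0$.

\medskip\noindent\textbf{The functor $\omega$.}
For $P$ on $U\times\Gm$, let $\widetilde P$ be its extension to $U\times\PP^1$ by $!$ along $0$ and by $*$ along $\infty$, and let $\omega(P)=\pi_*\widetilde P$. For $P$ on $U\times\A^1$ we first restrict to $U\times\Gm$, so that
\begin{equation}\label{triangle}
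[\pi_*P]=[\omega(P)]+[P|_{0}].
\end{equation}
This is the fibre functor of Deligne used in \cite{Kat12}. When applying it to a family, we count $0$ among the singular points.

\begin{lemm}\label{exact}
The functor $\omega$ is exact from families to variations. It vanishes on objects that are smooth on $U\times\Gm$.
\end{lemm}

\begin{proof}
We may assume that $U$ is a point. Then $\omega(P)$ is the cohomology of a perverse sheaf on $\PP^1\setminus\{\infty\}$, and also the cohomology with compact support of a perverse sheaf on $\PP^1\setminus\{0\}$. By Artin's vanishing theorem it is concentrated in degree $0$. If $P$ is smooth on $\Gm$, then $\omega(P)$ is the stalk of $\widetilde P$ at $0$, which is zero.
\end{proof}

\section{Proof of Theorem \ref{theo1}}

\noindent\textbf{Steps of the proof.}
\begin{enumerate}
\item We degenerate $\PP^1$ into a chain of lines, one for each scale, and cut the limit of $\omega$ along this chain (Lemma~\ref{chain}).
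\item We compute the effect of a Kummer twist on the Hodge filtration (Lemma~\ref{twist}).
\item We deduce the mixed Hodge numbers of each piece (Lemma~\ref{numbers}).
\item We compare $V$ with a value of $\omega$, and read the Jordan blocks from the weights.
\end{enumerate}
The chain takes the place of the single blow-up in \cite{Mar}. Cutting nearby cycles along the components of a special fibre goes back to A'Campo \cite{AC75}.

\medskip\noindent\textbf{Geometric situation.}
Let $P$ be a family over $S^*$, with coordinate $x$. Choose $k_0<k_1$ such that the orders of its non-zero singular points lie in $[k_0,k_1]$, and put $y_k=x/s^k$. Let $Y$ be the closure of the graph of $(y_{k_0},\dots,y_{k_1})$ in $S\times(\PP^1)^{k_1-k_0+1}$. It is smooth, proper over $S$, and equal to $S^*\times\PP^1$ over $S^*$.

Over $S_0$ it is a chain $E_{k_0}\cup\dots\cup E_{k_1}$, where $E_k\simeq S_0\times\PP^1$ has the coordinate $y_k$. The component $E_{k-1}$ meets $E_k$ along $y_{k-1}=0$, $y_k=\infty$, and there $s=y_{k-1}\cdot y_k^{-1}$. The sections $x=\infty$ and $x=0$ meet the chain transversally along $y_{k_0}=\infty$ and $y_{k_1}=0$. A singular point of order $k$ meets it in $E_k^\circ=\{y_k\neq0,\infty\}$.

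\begin{lemm}\label{chain}
Let $P$ be a family over $S^*$.
\begin{enumerate}
\item The variation $\psi_{s,\lambda}\omega(P)$ has a finite filtration with graded pieces $\omega(P^\lambda_{0,k})$, $k\in\Z$. Such a piece is zero unless $k$ is the order of a non-zero singular point.
\item For every $k$ we have $[P^\lambda_{0,k}|_{y=0}]=[\psi_{s,\lambda}(P|_{x=0})]+\sum_{k'>k}[\omega(P^\lambda_{0,k'})]$.
\end{enumerate}
\end{lemm}

\begin{proof}
The vanishing in (1) follows from Lemma~\ref{exact}. Let $G=\psi_{s,\lambda}\widetilde P$, computed on $Y$. By properness, $\psi_{s,\lambda}\omega(P)=\pi_*G$. On $E_k^\circ$ we have $G=P^\lambda_{0,k}$. Set $Z_k=E_k\setminus\{y_k=0\}$ and let $j_k:E_k^\circ\hookrightarrow Z_k$. We claim that
\begin{equation}\label{claim}
G|_{y_{k_1}=0}=0\qquad\text{and}\qquad G|_{Z_k}\overset{\sim}{\longrightarrow}j_{k*}(G|_{E_k^\circ}).
\end{equation}
It is enough to check this on the stalks of the underlying complexes, for the sum over all $\lambda$.

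Near $y_{k_1}=0$ and near $y_{k_0}=\infty$, the space $Y$ is a product of $S$ with a disc, and $\widetilde P$ is the extension by $!$, respectively by $*$, of a shifted local system across the centre of the disc. The stalk of the nearby cycles is then zero in the first case. In the second case it is the cohomology of the punctured disc, as required.

Near $E_{k-1}\cap E_k$, put $\xi=y_{k-1}$ and $\zeta=1/y_k$, so that $s=\xi\zeta$ and $E_k=\{\xi=0\}$. Here $P$ is a shifted local system on $\xi\zeta\neq0$. The stalk of the nearby cycles at a point $\xi=\zeta=0$ is the cohomology of $P$ on the annulus
\[
\{\xi\zeta=s,\ |\xi|<\epsilon,\ |\zeta|<\epsilon\},\qquad0<|s|\ll\epsilon.
\]
The stalk of the direct image from $E_k^\circ$ is the cohomology of $P$ on the part $\epsilon'<|\zeta|<\epsilon$ of this annulus, with $|s|\ll\epsilon'\ll\epsilon$. The inclusion is a homotopy equivalence, and \eqref{claim} follows.

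By \eqref{claim}, $\pi_!(G|_{Z_k})=\omega(P^\lambda_{0,k})$. The $Z_k$ form a partition of the complement of $y_{k_1}=0$ in the chain, and each union $Z_{k_0}\cup\dots\cup Z_k$ is open. Hence $\pi_*G$ is a successive extension of the $\omega(P^\lambda_{0,k})$. These are concentrated in degree $0$ by Lemma~\ref{exact}, so the triangles are short exact sequences. This proves (1).

For (2), we may assume $k_0\leq k<k_1$. The map $y_k:Y\to S\times\PP^1$ is proper and is an isomorphism over $S^*$. The inverse image of $S_0\times\{0\}$ is $E_{k+1}\cup\dots\cup E_{k_1}$. By proper base change, the restriction of $\psi_{s,\lambda}(\widetilde P(s^ky))$ to $y=0$ has the class $\sum_{k'>k}[\omega(P^\lambda_{0,k'})]$. On $S^*\times\A^1$, the cone of $\widetilde P\to P$ is $P|_{x=0}$, which gives the remaining term.
\end{proof}

The next lemma uses the $V$-filtration in the same way as Sch\"urmann's specialization formula \cite{Sch09b}. Over a point it is close to the twist formula \cite[Prop.~2.3.2]{DS13}.

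\begin{lemm}\label{twist}
Let $B$ be smooth, $P\in D(B\times\Gm)$ and $\gamma_0\in[0,1)$. Then
\begin{multline*}
\mC\bigl(\pi_*(P\otimes\cL_{\lambda_0})\bigr)-\mC(\pi_*P)\\
=(1-u)\biggl(\sum_{\gamma\in[0,\gamma_0)}\mC(\Psi_{\infty,\ee(\gamma)}P)-\sum_{\gamma\in[-\gamma_0,0)}\mC(\Psi_{0,\ee(\gamma)}P)\biggr).
\end{multline*}
The same holds with $\omega$ in place of $\pi_*$ and $(-\gamma_0,0]$ in place of $[-\gamma_0,0)$.
\end{lemm}

\begin{proof}
By additivity we may assume that $P$ is a mixed Hodge module. Let $j:B\times\Gm\hookrightarrow B\times\PP^1$. In the left $\mathscr D$-module underlying $j_*P$, let $V^{\alpha,\beta}$ be the step of the decreasing Kashiwara--Malgrange filtration with index $\alpha$ along $0$ and $\beta$ along $\infty$. The indices are such that $y\partial_y-\alpha$ is nilpotent on $\gr^\alpha_V$ along $0$, and likewise at $\infty$ with $1/y$. We write $\alpha^+$ for $\alpha+\epsilon$ with $\epsilon>0$ small.

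Put $F^pV^{\alpha,\beta}=V^{\alpha,\beta}\cap j_*F^p$. For $\alpha,\beta>-1$ this is the filtration induced by the Hodge filtration \cite[\S3.2]{Sai88}. Multiplication by a local coordinate shifts the index by one, so these sheaves are coherent for all $\alpha,\beta$. Let $c(\alpha,\beta)$ be the direct image on $B$ of the formal series $\sum_p[\gr^p_F\DR_{\log}V^{\alpha,\beta}]u^p$. Here $\DR_{\log}$ is the de Rham complex with logarithmic poles along $0$ and $\infty$, ending in degree $0$.

By the logarithmic comparison theorem along a smooth divisor \cite{Wei}, the filtered de Rham complex of the extension by $*$ is quasi-isomorphic to $\DR_{\log}V^0$, and that of the extension by $!$ to $\DR_{\log}V^{0^+}$. Thus $\mC(\pi_*P)=c(0,0)$ and $\mC(\omega(P))=c(0^+,0)$. The twist by $\cL_{\lambda_0}$ does not change the filtered $\mathscr O$-module on $B\times\Gm$. It adds $\gamma_0$ to the indices at $0$ and $-\gamma_0$ to those at $\infty$. Hence
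\[
\mC\bigl(\pi_*(P\otimes\cL_{\lambda_0})\bigr)=c(-\gamma_0,\gamma_0),\qquad\mC\bigl(\omega(P\otimes\cL_{\lambda_0})\bigr)=c((-\gamma_0)^+,\gamma_0).
\]

The filtered quotient $V^{\alpha,\beta}/V^{\alpha^+,\beta}$ underlies $\Psi_{0,\ee(\alpha)}P$. The logarithmic $i$-forms restrict on $B\times\{0\}$ to $\Omega^i_B\oplus\Omega_B^{i-1}$, and the complex starts one degree lower than the de Rham complex of $B$. Therefore
\[
c(\alpha,\beta)-c(\alpha^+,\beta)=-(1-u)\mC(\Psi_{0,\ee(\alpha)}P).
\]
The same formula holds for $\beta$ with $\Psi_\infty$. Summing these jumps gives both assertions.
\end{proof}

\begin{lemm}\label{numbers}
Let $P$ be a pure Hodge module of weight $m$ on $\A^1$, and let $\gamma_0\in[0,1)$. Then $h^{p,q}\,\omega(P\otimes\cL_{\lambda_0})=\eta^{p,q}(P)$.
\end{lemm}

\begin{proof}
By Lemma~\ref{exact} we may assume $P=P^\flat$. For $|\mu|=1$, let $P_\mu$ be the minimal extension of $P\otimes\cL_\mu$ from $\Gm$ to $\PP^1$. It has no constant summand, so its cohomology is a single Hodge structure $H_\mu$, in degree $0$ and of weight $m$. Since $P$ has no summand supported at $0$, we have $H_1=\Hpar(P)$.

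The kernel of the map from the $!$-extension to the minimal extension is $\ker\N$ on the unipotent nearby cycles. The cokernel of the map from the minimal extension to the $*$-extension is $\coker\N$. Consequently
\begin{equation}\label{three}
[\omega(P\otimes\cL_\mu)]=[\ker(\N|\Psi_{0,\bar\mu}P)]+[H_\mu]+[\coker(\N|\Psi_{\infty,\mu}P)].
\end{equation}
A Jordan block of size $\ell+1$ has a primitive vector of some type $(a,b)$ with $a+b=m-1+\ell$. It contributes the type $(a-\ell,b-\ell)$ to the kernel and $(a+1,b+1)$ to the cokernel. So the three terms of \eqref{three} have weights $<m$, $m$ and $>m$. With $\mu=\lambda_0$ we get the lemma for $p+q\neq m$.

For the weight $m$, note that \eqref{three} gives
\[
h^p\omega(P\otimes\cL_\mu)=\nu^p_{0,\bar\mu,\coprim}+h^pH_\mu+\nu^{p-1}_{\infty,\mu,\prim}.
\]
By Lemma~\ref{twist} over a point and \eqref{primcoprim}, the difference between the values of the left side for $\mu=\lambda_0$ and $\mu=1$ is
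\[
\sum_{\gamma\in[0,\gamma_0)}\bigl(\nu^p_{\infty,\ee(\gamma),\coprim}-\nu^{p-1}_{\infty,\ee(\gamma),\prim}\bigr)-\sum_{\gamma\in(-\gamma_0,0]}\bigl(\nu^p_{0,\ee(\gamma),\coprim}-\nu^{p-1}_{0,\ee(\gamma),\prim}\bigr).
\]
Subtracting $\nu^{p-1}_{\infty,\lambda_0,\prim}-\nu^{p-1}_{\infty,1,\prim}$ turns the first sum into $\theta^p_\infty(P;0,\gamma_0)$. Adding $\nu^p_{0,\bar\lambda_0,\coprim}-\nu^p_{0,1,\coprim}$ turns the second into $\theta^p_0(P;-\gamma_0,0)$. Hence $h^pH_{\lambda_0}-h^pH_1=\theta^p_\infty(P;0,\gamma_0)-\theta^p_0(P;-\gamma_0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Let $P=M(t+y)\otimes\cL_{\lambda_0}(y)$ on $S^*\times\Gm$. Its monodromy along $y=0$ is the scalar $\lambda_0\neq1$, so its extensions by $!$ and by $*$ across $y=0$ agree. As $\cL_{\lambda_0}(-y)\simeq\cL_{\lambda_0}(y)$, the restriction of $M*_!\cK_{\lambda_0}\to M*_*\cK_{\lambda_0}$ to $x=t$ gives the morphism of variations $\pi_!P\to\pi_*P=\omega(P)$. Its image is $V$. Its cone is the restriction of $\widetilde P$ to $y=\infty$, whose cohomology in degree $0$ is the cokernel of $\N$ on $\Psi_{\infty,1}P$.

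The coordinates $1/x$ and $1/(x-t)$ agree to first order at infinity, so $\Psi_{\infty,1}P\simeq\Psi_{\infty,\lambda_0}M$. We obtain the exact sequence
\begin{equation}\label{VQ}
0\to V\to\omega(P)\to Q\to0.
\end{equation}
We apply $\psi_{s,\lambda}$ and set $\Omega_\lambda=\psi_{s,\lambda}\omega(P)$. Since $\cL_{\lambda_0}(s^ky)=\cL_{\lambda_0^k}(s)\otimes\cL_{\lambda_0}(y)$, we have on $y\neq0$
\[
P^\lambda_{0,k}=M_{t,k}^{\lambda\lambda_0^{-k}}\otimes\cL_{\lambda_0}.
\]
The non-zero singular points of $P$ are the $x_i-t$. Thus (1) follows from Lemma~\ref{chain}.

Mixed Hodge numbers are additive and $\omega$ is exact. We may therefore replace each limit with its $W$-graded pieces, and Lemma~\ref{numbers} gives the first formula of (2). Finally $V$ is pure of weight $w$, so that $\gr^W_{w+\ell}\psi_{s,\lambda}V$ is the sum of its primitive part and of $(\gr^W_{w+\ell+2}\psi_{s,\lambda}V)(1)$ for $\ell\geq0$. This is the second formula.
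\end{proof}

\begin{rema}\label{nonsplit}
Suppose that the singular locus of $M$ is not a union of graphs. After an \'etale base change, it becomes one over a covering $s=\sigma^n$. This covering preserves the limit Hodge numbers and the Jordan blocks, but replaces $\lambda$ with $\lambda^n$. To recover $\lambda$, use that $\psi_{s,\lambda}V$ is the part of $\psi_{\sigma,1}(V\otimes\cL_{\bar\lambda}(s))$ invariant under the Galois group $\Gamma$. This group acts on $Y$, and on each $E_k$ by rotations, so it preserves the filtration of Lemma~\ref{chain}. The invariant part of a graded piece is the value of $\omega$ on the invariant direct image by $\Gm\to\Gm/\Gamma$. It is computed by Lemma~\ref{numbers} with $\gamma_0=0$.
\end{rema}

\begin{rema}
The pieces in Theorem~\ref{theo1}(1) are again values of $\omega$ on families, now over $S_0$, and \eqref{three} holds for families with the same proof. One can thus apply Lemma~\ref{chain} along a boundary divisor of $S_0$, and so on. This gives the Hodge numbers along flags of strata of any codimension, together with the joint eigenvalues and the successive weight filtrations.
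\end{rema}

We now make the divisors $t=x_i$ and $t=\infty$ explicit. Let $J_\mu=\omega(\cK_\mu(y+1)\otimes\cL_{\lambda_0})$. By Lemma~\ref{numbers} it has dimension one, and for $\mu=\ee(a)$ its type is
\[
(0,0)\text{ if }a=0,\quad(1,0)\text{ if }0<a<1-\gamma_0,\quad(1,1)\text{ if }a=1-\gamma_0,\quad(0,1)\text{ if }1-\gamma_0<a<1.
\]
For a pure family $M$ over $U$ and $c\in\{x_1,\dots,x_r,\infty\}$, set $\Phi_{c,\mu}=[\Psi_{c,\mu}M]$ if $\mu\neq1$, and
\[
\Phi_{x_i,1}=[\Psi_{x_i,1}M]+[M|_{x=x_i}],\qquad\Phi_{\infty,1}=[\Psi_{\infty,1}M]+[\pi_*M].
\]

\begin{prop}\label{horizontal}
In the Grothendieck group of variations on $U$, with $\delta_{\lambda,1}$ the Kronecker symbol,
\begin{align*}
[\Psi_{\infty,\lambda}\MC_{\lambda_0}(M)]&=\Phi_{\infty,\lambda\lambda_0}\cdot[J_{\bar\lambda\bar\lambda_0}]-\delta_{\lambda,1}[Q],\\
[\Psi_{x_i,\lambda}\MC_{\lambda_0}(M)]&=\Phi_{x_i,\lambda\bar\lambda_0}\cdot[J_{\lambda\bar\lambda_0}]+\delta_{\lambda,1}\bigl([\omega(M(x_i+y)\otimes\cL_{\lambda_0})]-[Q]\bigr).
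\end{align*}
\end{prop}

\begin{proof}
We apply Theorem~\ref{theo1}(1) to $S=U\times\A^1_s$. For $t=1/s$ the only scale is $k=-1$. For $t=x_i+s$ the scales are $k=1$ and $k=0$, and $M_{t,0}=M(x_i+y)$ has the single eigenvalue $1$.

With $z=y+1$, we have $M^\mu_{t,-1}=\psi_{s,\mu}M(z/s)$ and $M^\mu_{t,1}=\psi_{s,\mu}M(x_i+sz)$ respectively. On $z\neq0$ these are the limits of $M$ at $c$ taken in a rescaled local coordinate. Their $W$-graded objects are $\gr^W\Psi_{\infty,\mu}M\otimes\cL_{\bar\mu}(z)[1]$ and $\gr^W\Psi_{x_i,\mu}M\otimes\cL_\mu(z)[1]$. By Lemma~\ref{chain}(2) and \eqref{triangle}, their restrictions to $z=0$ have class zero if $\mu\neq1$, and classes $[\pi_*M]$ and $[M|_{x=x_i}]$ if $\mu=1$. Modulo constant families, the two limits thus have the classes $\Phi_{\infty,\mu}\cdot[\cK_{\bar\mu}(z)]$ and $\Phi_{x_i,\mu}\cdot[\cK_\mu(z)]$. Constant families do not contribute, by Lemma~\ref{exact}.
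\end{proof}

\begin{rema}\label{martin}
Take $U$ to be a point, $M$ irreducible and non-constant, and $\lambda=\ee(\gamma)$. The first formula shifts the Hodge filtration of $\Psi_{\infty,\lambda\lambda_0}M$ by one if $\gamma\in(0,1-\gamma_0)$, and does not shift it if $\gamma\in(1-\gamma_0,1)$. For $\lambda=1$ it gives the image of $\N$ on $\Psi_{\infty,\lambda_0}M$, so that each block loses its lowest vector. For $\lambda=\bar\lambda_0$ it gives $[\Psi_{\infty,1}M]+[\coker\N]+[\Hpar(M)]$, so that each block gains a highest vector and $\Hpar(M)$ provides the blocks of size one. These are the five cases of \cite[Theorem~1]{Mar}.
\end{rema}

\section{Proof of Theorems \ref{theo2} and \ref{theo3}}

We first lift the K\"unneth formula for nearby cycles to Hodge modules.

\begin{lemm}\label{kunneth}
For families $M$, $M'$ over $S^*$ there is an isomorphism in $D(S_0\times\A^2)$
\[
\bigoplus_{\mu\mu'=\lambda}\psi_{s,\mu}M\boxtimes\psi_{s,\mu'}M'\overset{\sim}{\longrightarrow}\psi_{s,\lambda}(M\boxtimes M').
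\]
\end{lemm}

\begin{proof}
Let $d=\dim S$, and let $i$ and $j$ be the inclusions of $s=0$ and $s\neq0$. Let $\cJ_{\mu,n}$ be the tensor product of $\cL_{\bar\mu}(s)$ with the variation of polynomials of degree $\leq n$ in $\log s$, whose graded pieces are $\C,\C(-1),\dots,\C(-n)$. We use Beilinson's description of nearby cycles (\cite[\S1]{Sai90b}; see \cite{DY} for complex coefficients). If $G[d]$ is a mixed Hodge module, then $i^*j_*(G\otimes\cJ_{\mu,n})[d-1]$ has cohomology in degrees $0$ and $1$, and for $n\gg0$ its cohomology in degree $0$ is $\psi_{s,\mu}G[d-1]$.

The cup product and the multiplication $\cJ_{\mu,n}\otimes\cJ_{\mu',n}\to\cJ_{\mu\mu',2n}$ therefore give a morphism
\[
\psi_{s,\mu}M\boxtimes\psi_{s,\mu'}M'\longrightarrow i^*j_*\bigl((M\boxtimes M')\otimes\cJ_{\mu\mu',2n}\bigr).
\]
Its source shifted by $d-1$ is a mixed Hodge module, since both factors are families over $S_0$. So it factors through $\psi_{s,\mu\mu'}(M\boxtimes M')$. On the underlying complexes we get the usual K\"unneth morphism. If $d=1$, it is an isomorphism by a theorem of Gabber \cite[\S5.1]{BB93}.

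If $d>1$, complete $s$ to \'etale coordinates $(s,q)$. Choose Whitney stratifications adapted to $s=0$ and to $M$, $M'$, $M\boxtimes M'$. After shrinking $S$, the fibres of $q$ are transversal to all strata. The three nearby cycle complexes then commute with restriction to these fibres, and we are reduced to $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
(1) Replacing $M(x)$ with $M(s^kx)$ and $M'(x)$ with $M'(t+s^kx)$, we may assume that $t=0$ and $k=0$. Write $A=A_0$. If $A$ is empty, both families are constant and there is nothing to prove.

For $a\in A$ put $y_a=x-a$, and let $X$ be the closure of the graph of $(y_a)_{a\in A}$ in $S\times(\PP^1)^A$. It is proper over $S$ and equal to $S^*\times\PP^1$ over $S^*$. If $a'\neq a$, then $a-a'=v/s^n$ with $v$ a unit and $n>0$. So $y_{a'}=(s^ny_a+v)/s^n$ defines a morphism $S\times\A^1_{y_a}\to\PP^1$, equal to $\infty$ over $S_0$. It follows that the open set $X_a=\{y_a\neq\infty\}$ is isomorphic to $S\times\A^1$. Moreover the part of $X$ over $S_0$ is the disjoint union of the open sets $X_a|_{S_0}$ and of the closed set $Z=S_0\times\{(\infty,\dots,\infty)\}$.

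Let $G$ be the extension by zero of $M(x)\otimes M'(z-x)$ to $S^*\times\PP^1_x\times\A^1_z$, and let $f:X\times\A^1_z\to S\times\A^1_z$ be the projection. As $f$ is proper, $(M*_!M')^\lambda_{0,0}=f_*\psi_{s,\lambda}G$. Over $X_a$ we have $G=M(a+y_a)\otimes M'(-a+y'_a)$ with $y'_a=z-y_a$, and $f$ is the sum map in the coordinates $(y_a,y'_a)$. By Lemma~\ref{kunneth}, the partition of $X|_{S_0}$ gives a distinguished triangle
\[
\bigoplus_{a\in A}\ \bigoplus_{\mu\mu'=\lambda}M^\mu_{a,0}*_!M'^{\,\mu'}_{-a,0}\longrightarrow(M*_!M')^\lambda_{0,0}\longrightarrow(\psi_{s,\lambda}G)|_{Z\times\A^1}\overset{+1}{\longrightarrow}.
\]

It remains to see that the last term is constant. Fix a relatively compact open subset $\mathcal B$ of $S$ and a bounded disc $\Delta\subset\A^1_z$. By the choice of $A$, each of the functions $x_i$ and $z-x'_j$ differs from some $a\in A$ by a function that is bounded on $\mathcal B\times\Delta$. For large $R$, let $O\subset X$ be the open set over $\mathcal B$ where $|y_a|>R$ for all $a$. It contains the part of $Z$ over $\mathcal B$, and $O\times\Delta$ meets none of the hypersurfaces $x=x_i$ and $x=z-x'_j$.

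On $O|_{S^*}\times\Delta$, the complex underlying $G$ is therefore a shifted local system extended by zero across $x=\infty$. Since $\Delta$ is contractible, it is an inverse image from $O|_{S^*}$. Its nearby cycles are then also an inverse image. Hence the last term is locally constant along the fibres of $Z\times\A^1\to Z$, and so it is constant.

(2) Take $M'=\cK_{\lambda_0}$ and choose $A_k$ containing $t$. Then $M'_{0,k}=\cK_{\lambda_0}$, with the single eigenvalue $\lambda_0^k$. For $a\neq t$, the limit $M'_{t-a,k}$ is constant, and so is its convolution with $M_{a,k}$. Limits of constant families are constant. By (1) and \S\ref{families}, we get in the Grothendieck group of families over $S_0$, modulo constant families,
\[
\bigl[\MC_{\lambda_0}(M)^\lambda_{t,k}\bigr]=\bigl[M^{\lambda\lambda_0^{-k}}_{t,k}*_!\cK_{\lambda_0}\bigr]=\sum_m\bigl[\MC_{\lambda_0}\bigl(\gr^W_mM^{\lambda\lambda_0^{-k}}_{t,k}\bigr)\bigr].
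\]
This quotient group is free on the non-constant irreducible families. The term of index $m$ is pure of weight $m+1$ and has no constant summand. We conclude by semisimplicity.

(3) The cone of $M*_!M'\to M*_*M'$ is constant, so it is killed by $\omega$. We also have $\pi_*(M*_*M')=\pi_*M\otimes\pi_*M'$. Hence \eqref{triangle} gives
\[
[(M*_*M')|_{x=t}]=[\pi_*M\otimes\pi_*M']-\bigl[\omega\bigl((M*_!M')(t+y)\bigr)\bigr].
\]
Apply $\psi_s$, then Lemma~\ref{chain}(1) to the cohomology objects of $(M*_!M')(t+y)$, and then part (1). Only the orders $k$ of the non-zero functions $t-x_i-x'_j$ contribute, so the sum is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
We apply the first formula of Lemma~\ref{twist} to $\mathscr M$. The functors $\pi_*$ and $\iota_*$ commute, and the twist by $\cL_{\lambda_0}$ commutes with the direct image that defines $\mathscr M$. The sequence \eqref{VQ} holds over $U$, with $\omega(P)=\pi_*P$. Hence
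\[
\mC\bigl(\pi_*(\mathscr M\otimes\cL_{\lambda_0})\bigr)=\mC(\iota_*V)+\mC(\iota_*Q).
\]
As $M$ is smooth along $x=t$, its $!$-restriction to $x=t$ is $V'(-1)[-1]$. The localization triangle then gives
\[
\mC(\pi_*\mathscr M)=\mC(\iota_*\pi_*M)+u\mC(\iota_*V').
\]
Substituting these two expressions in the lemma proves the theorem.
\end{proof}

\begin{rema}
If $B$ is a point, the terms $\Psi_{0,\ee(\gamma)}\mathscr M$ vanish, and $h^p(V')=\sum_\lambda\nu^p_{\infty,\lambda}(M)$. Theorem~\ref{theo3} becomes
\[
h^p(\MC_{\lambda_0}(M))=h^p(\pi_*M)-\nu^{p-1}_{\infty,\lambda_0,\prim}+\sum_{\gamma\in[0,\gamma_0)}\nu^p_{\infty,\ee(\gamma)}+\sum_{\gamma\in[\gamma_0,1)}\nu^{p-1}_{\infty,\ee(\gamma)}
\]
for $M$ irreducible and non-constant, which is \cite[Theorem~2]{Mar}. The degrees computed in \cite[Theorem~3]{Mar} correspond to $B=\PP^1_t$ and a family independent of $t$.
\end{rema}

\section{Katz's algorithm in families}\label{s4}

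Since only numbers are involved, we restrict to a general curve transversal to $S_0$ and assume $\dim S=1$. Let $M$ be as in Corollary~\ref{coro}. Its list of singular points may contain points where it is smooth, and we assume $r\geq2$. A \emph{twist} of $M$ is the minimal extension of $M\otimes L$, where $L=\bigotimes_i\cL_{\mu_i}(x-x_i)$. A \emph{vertex} is a pair $(x_i,k)$ with $k=\ord(x_i-x_j)$ for some $j\neq i$. The finite set of data $\cI(M)$ consists of:
\begin{enumerate}
\item[(a)] for each vertex and all $\lambda$, $m$, the list of the irreducible summands of $\gr^W_mM^\lambda_{x_i,k}$, each recorded by its numbers $h^p$, $\nu^p_{c,\mu,\ell}$, $\delta^p$, or by its support and type if it is punctual;
\item[(b)] for $c\in\{x_1,\dots,x_r,\infty\}$, the numbers $\nu^{p,q}_\lambda(\gr^W_m\Psi_{c,\mu}M)$.
\end{enumerate}
By the Lefschetz decomposition, (b) also gives the numbers $\nu^{p,q}_\lambda$ of the $W$-graded pieces of $\ker\N$ and $\coker\N$ on $\Psi_{c,\mu}M$. This applies to $Q$ and to $M|_{x=x_i}=\ker(\N|\Psi_{x_i,1}M)[1]$. By Lemma~\ref{numbers}, (a) gives the Hodge numbers of $\omega(P(c+y)\otimes\cL_\mu)$ for each listed summand $P$ and all $c$, $\mu$.

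\begin{proof}[Proof of Corollary \ref{coro}]
\emph{Twist.} The variation $\Psi_{c,\mu}M$ is tensored with the unitary rank-one variation $\Psi_c(L[1])$. The monodromy of the latter in $s$ is $\prod_{j\neq i}\mu_j^{\ord(x_i-x_j)}$ for $c=x_i$, and $1$ for $c=\infty$. This gives (b) by a change of the indices $\lambda$ and $\mu$. The summands in (a) that are not punctual are twisted by the limit of $L$, and their invariants are given by \cite[\S2.2 and Prop.~2.3.2]{DS13}.

A punctual summand at a vertex is supported at the limit of some $x_i$, which we may take as the centre. The punctual summands at $y=0$ are determined by the class of the restriction of the limit to $y=0$, since the other summands restrict to $\ker\N[1]$. Lemma~\ref{chain}(2), applied to the twisted family, expresses this class through (b) and the vertices with larger $k$. So (a) follows by descending induction on $k$.

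\emph{Convolution, data (a).} By Theorem~\ref{theo2}(2), the non-constant summands are the middle convolutions of those of $M$. A punctual summand becomes a translate of $\cK_{\lambda_0}$, and a translate of $\cK_{\bar\lambda_0}$ becomes a translate of $\cK_1(-1)$. The invariants of the others are given by the one-variable formulas of \cite{DS13,Mar,DR}.

To find the constant summands at a vertex $(x_i,k)$, take $t=x_i+cs^k$ with $c\in\C$ general. Then $\psi_sV$ is the fibre at the smooth point $y=c$ of the limit of $\MC_{\lambda_0}(M)$. We have $\ord(t-x_j)=\min(k,\ord(x_i-x_j))$, so the limits occurring in Theorem~\ref{theo1} are translates of limits at vertices. The theorem thus gives $\nu^{p,q}_\lambda(V)$ from $\cI(M)$. Subtracting the Hodge numbers of the non-constant summands leaves those of the constant ones.

\emph{Convolution, data (b).} We apply $\gr^W_m$ and then $\nu^{p,q}_\lambda$ to Proposition~\ref{horizontal}. In view of \eqref{triangle}, we only need the numbers $\nu^{p,q}_\lambda$ of the $W$-graded pieces of $E=\omega(M(x_i+y)\otimes\cL_\mu)$ for $\mu\in\{1,\lambda_0\}$. The numbers $\nu^{p,q}_\lambda(E)$ follow from (a) by Lemma~\ref{chain}(1). If $E\neq0$, the irreducible fibres of $M(x_i+y)$ are not smooth on $\Gm$, and \eqref{three} applies. The pieces of $E$ whose weight differs from that of $M$ are then known from (b). The remaining piece is obtained by subtraction.

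\emph{Rigid local systems.} Katz's algorithm produces the given local system from the constant one by twists and middle convolutions with unitary parameters \cite{Kat96,DS13}. Performing the same steps with variable $x_i$ gives the variation in the statement. Given a divisor, we add $t$ to the list of singular points, with trivial twists at $t$. The data $\cI$ of the constant family are obvious, and the rules above give those of the last family $M$. The variation is $\Psi_{t,1}M$, so its numbers $\nu^{p,q}_\lambda$, and hence its numbers $\nu^p_{\lambda,\ell}$, are part of (b).
\end{proof}

The following example shows why the summands are recorded separately in (a).

\begin{exem}\label{example}
Let $\tau\neq\tau'$ be transpositions in $\mathfrak S_3$, acting in its irreducible representation of dimension two. For small $\sigma>0$, let $W_1$ and $W_2$ be the local systems on the complement of $\{\sigma,2\sigma,3\sigma,4\sigma,1,2,3,4\}$ with monodromies
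\[
(\tau,\tau,\tau',\tau';\tau,\tau,\tau,\tau)\qquad\text{and}\qquad(\tau,\tau,\tau',\tau';\tau,\tau,\tau',\tau').
\]
They are irreducible and unitary. Since the group is finite, they extend with finite monodromy over a finite covering $S^*$ of an open subset of the $\sigma$-line. We may assume that $\sigma=s^n$ and that their limits have trivial monodromy in $s$. For $\rho=1,2$, let $M_\rho$ be the minimal extension of $W_\rho\otimes\cL_{\bar\lambda_0}(x)[1]$, of weight $1$, and let $t=5\sigma$.

The scales in Theorem~\ref{theo1} are $k=n$ and $k=0$. For $k=n$, the two limits are isomorphic, pure, and smooth at $y=0$. For $k=0$, their punctual parts are supported at $0$ and agree by Lemma~\ref{chain}(2). Their other parts are the minimal extensions of $W'_\rho\otimes\cL_{\bar\lambda_0}[1]$, where $W'_\rho$ is given by the last four matrices. These are unitary with the same local monodromies, so they have the same numbers $h^p$, $\nu^p_{c,\lambda,\ell}$ and $\delta^p$.

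However, $W'_1$ contains the trivial local system and $W'_2$ is irreducible. So the part $P^\flat$ of the limit at scale $0$ has rank $\rho$. As $Q$ has weight $2$, Theorem~\ref{theo1} gives $\nu^{0,0}_1(V)=\rho$. The monodromy of $V$ has one Jordan block of size two for $M_1$, and two for $M_2$.
\end{exem}

\end{document}
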